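\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\nim}{\mathrm{nim}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{How far can the number of edges in no monochromatic copy\\ exceed the Tur\'an function?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nim(n;H_1,\dots,H_k)$ be the largest number of edges of a $k$-edge-coloured $K_n$ that lie in no colour-$i$ copy of $H_i$ for any $i$. For connected non-bipartite graphs, Liu, Pikhurko and Sharifzadeh found this function up to $o(n^2)$. They found it exactly when the sequence is \emph{nice} and every $H_i$ is \emph{homomorphism-critical}. We drop the second assumption. For every nice sequence, we determine the order of the second term in terms of a Tur\'an function, and we characterise when their exact formula holds. Our bound fails without niceness, by an example that answers a question of the same authors.

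For two colours, we obtain $\nim(n;H,H)=\ex(n,H)+O_H(n)$ for every graph $H$, and we prove that the exponent of the error term is optimal: for every $\delta>0$ there is a graph $H$, of any prescribed chromatic number at least $4$, with $\nim(n;H,H)\ge \ex(n,H)+n^{1-\delta}$ for infinitely many $n$. This disproves Yuan's conjecture that the difference is a constant.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an function} $\ex(n,H)$ counts the edges of a largest $n$-vertex graph with no copy of $H$. We write $T(n,r)$ for the complete $r$-partite graph on $n$ vertices with parts as equal as possible, and $t(n,r)$ for its size. By Ramsey's theorem, every edge-colouring of a large complete graph has monochromatic copies of $H$. This paper asks how many edges can avoid all of these copies, and how closely the answer follows the Tur\'an function.

Fix $k\ge2$ and a sequence of graphs $\cH=(H_1,\dots,H_k)$. An edge of a $k$-edge-coloured $K_n$ is a \emph{NIM-edge} if it lies in no colour-$i$ copy of $H_i$, for any $i\in[k]$. These edges form the \emph{NIM-graph} of the colouring. Let $\nim(n;\cH)$ be the largest possible number of NIM-edges, and put $\nim_2(n;H):=\nim(n;H,H)$.

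Clearly $\nim_2(n;H)\ge\ex(n,H)$. Keevash and Sudakov~\cite{KS} proved that equality holds for large $n$ if $H$ is $C_4$ or has a colour-critical edge, and they asked whether it holds for every $H$. Ma~\cite{Ma} confirmed this for many bipartite graphs. Liu, Pikhurko and Sharifzadeh~\cite{LPS} extended his result, and showed that
\begin{equation}\label{eq-bip}
\nim_2(n;H)=\ex(n,H)+O_H(1)\quad\mbox{for every bipartite $H$.}
\end{equation}
Later, Yuan~\cite{Yuan} found non-bipartite graphs for which equality fails, and Zhu, Gy\H ori, He, Lv, Salia, Tompkins and Varga~\cite{Zhu} found bipartite ones. In these examples the difference does not depend on $n$. Yuan proposed that this is always so (see also~\cite[Conjecture~1]{Zhu}).

\begin{conj}[Yuan~\cite{Yuan}]\label{conj-Yuan}
For every graph $H$ there is a constant $C$ such that $\nim_2(n;H)=\ex(n,H)+C$ for all large $n$.
\end{conj}

\subsection{Any number of colours}

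Let all the graphs $H_i$ be non-bipartite. The following notions come from~\cite{LPS}.

\begin{definition}
A colouring of the points and pairs of $[r]$ with colours from $[k]$ is \emph{feasible} if
\begin{enumerate}[(P1)]
\item for each $i$, there is no homomorphism from $H_i$ to the graph of colour-$i$ pairs;
\item no pair has the colour of either of its points.
\end{enumerate}
Let $r^*=r^*(\cH)\ge2$ be the largest $r$ for which a feasible colouring exists. The sequence $\cH$ is \emph{nice} if, in every feasible colouring on $r^*$ points, all points have the same colour.
\end{definition}

Liu, Pikhurko and Sharifzadeh~\cite[Theorem~1.5]{LPS} proved that $\nim(n;\cH)\le t(n,r^*)+o(n^2)$, and that this is tight for connected graphs. Their exact result~\cite[Theorem~1.7]{LPS} says that $\nim(n;\cH)=t(n,r^*)$ for large $n$ if $\cH$ is nice and every $H_i$ is homomorphism-critical. The latter is a strong criticality condition, satisfied by cliques, whose definition we shall not need.

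For general graphs, $t(n,r^*)$ has to be replaced by a Tur\'an function. Let $\ex^*(n;\cH)$ be the maximum size of an $n$-vertex graph whose edges can be coloured, using at most $k-1$ of the colours in $[k]$, with no colour-$i$ copy of $H_i$ for any $i$. Giving the unused colour to the non-edges shows that $\nim(n;\cH)\ge\ex^*(n;\cH)$. The possibility that equality always holds for large $n$ was raised in~\cite[Section~7]{LPS}. If $\cH$ is nice, then a blow-up of a feasible colouring shows that the \emph{surplus}
$$\sigma(n):=\ex^*(n;\cH)-t(n,r^*)$$
is non-negative.

\begin{theorem}\label{thm-main}
For every sequence $\cH$ of $k\ge 2$ non-bipartite graphs there are $C,c>0$ such that the following hold for all large $n$.
\begin{enumerate}[(i)]
\item $\nim(n;\cH)\le t(n,r^*)+Cn^{2-c}$.
\item If $\cH$ is nice, then
$$0\le \nim(n;\cH)-\ex^*(n;\cH)\le C\min\left\{\sigma(n),\ n+\frac{\sigma(n)^2}{n^2}\right\}.$$
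In particular, $\nim(n;\cH)=t(n,r^*)$ if and only if $\sigma(n)=0$. In that case every extremal colouring has NIM-graph $T(n,r^*)$.
\end{enumerate}
\end{theorem}

Thus $\nim(n;\cH)=t(n,r^*)+\Theta(\sigma(n))$ for every nice sequence. Since $\sigma(n)=O(n^{2-c})$ by~(i), the second term is $(1+o(1))\sigma(n)$ whenever $\sigma(n)/n\to\infty$. Niceness is unchanged if a graph is replaced by a homomorphically equivalent one. So, by~\cite[Theorems~1.8 and~1.9]{LPS}, part~(ii) applies to all triples of non-bipartite graphs whose chromatic and clique numbers agree, and to all quadruples of $3$-chromatic graphs containing triangles.

Let $r_{\mathrm{hom}}(\cH)$ be the largest $r$ for which the pairs of $[r]$ have a colouring satisfying (P1). It was asked in~\cite[Section~1.1]{LPS} whether the easy inequality $r^*(\cH)\ge\max_i r_{\mathrm{hom}}((H_j)_{j\ne i})$ can be strict. We show that it can, and hence that Theorem~\ref{thm-main}(ii) needs niceness.

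\begin{theorem}\label{thm-notnice}
There is a triple $\cH$ of connected non-bipartite graphs with $r^*(\cH)\ge363$ and $r_{\mathrm{hom}}(H_i,H_j)\le362$ for all $i\ne j$. It satisfies $\nim(n;\cH)\ge\ex^*(n;\cH)+\Omega(n^2)$.
\end{theorem}

\subsection{Two colours}

When $k=2$, condition (P2) makes every sequence nice, and the error term is always at most linear.

\begin{theorem}\label{thm-two}
For all non-bipartite graphs $H_1$ and $H_2$,
$$\nim(n;H_1,H_2)=\max\{\ex(n,H_1),\ex(n,H_2)\}+O(n).$$
\end{theorem}

Together with~\eqref{eq-bip}, this gives $\nim_2(n;H)=\ex(n,H)+O_H(n)$ for every $H$. Our last result shows that no smaller power of $n$ will do. In particular, Conjecture~\ref{conj-Yuan} is false.

\begin{theorem}\label{thm-counter}
For every integer $r\ge3$ and every $\delta>0$ there is a graph $H$ with $\chi(H)=r+1$ and $\ex(n,H)=t(n,r)+O(n)$ such that, for infinitely many $n$,
$$\nim_2(n;H)\ge\ex(n,H)+n^{1-\delta}.$$
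\end{theorem}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects the tools. The upper bounds, Theorems~\ref{thm-main} and~\ref{thm-two}, are proved in Section~\ref{sec-upper}. Sections~\ref{sec-counter} and~\ref{sec-notnice} contain the constructions for Theorems~\ref{thm-counter} and~\ref{thm-notnice}. Section~\ref{sec-concl} lists what remains open.

\section{Preliminaries}\label{sec-prelim}

Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, and \emph{bounded} means $O(1)$. Given disjoint sets $V_1,\dots,V_r$, a \emph{cross-pair} is a pair of vertices from two different sets. We call the sets \emph{almost complete} in a graph $G$ if $|V_i|=n/r+o(n)$ for each $i$ and only $o(n^2)$ cross-pairs are non-edges. If $G$ differs from $T(n,r)$ in $o(n^2)$ pairs, then the parts of a max-cut $r$-partition are almost complete, because the cut has $t(n,r)-o(n^2)$ edges. This remains true if $o(n)$ vertices are deleted first. We often use the following observation.
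\begin{itemize}
\item[(O)] Let $V_1,\dots,V_r$ be almost complete. Pick boundedly many vertices independently, each uniformly from a prescribed subset of some $V_i$ of size $\Omega(n)$. With probability $1-o(1)$, they are distinct and all cross-pairs among them are edges.
\end{itemize}

We need two results from~\cite{LPS}.

\begin{theorem}[{\cite[Theorems~1.5 and~1.6]{LPS}}]\label{thm-LPS}
Let all graphs in $\cH$ be non-bipartite. Every NIM-graph on $n$ vertices with at least $t(n,r^*)-o(n^2)$ edges differs from a copy of $T(n,r^*)$ in $o(n^2)$ pairs. If the graphs are also connected, then $\nim(n;\cH)\ge t(n,r^*)$.
\end{theorem}

\begin{lemma}[{Partite Ramsey Lemma~\cite[Lemma~5.1]{LPS}}]\label{lem-PRL}
For all $k,\ell,u$ there is $\rho$ with the following property. If $Y_1,\dots,Y_\ell$ are disjoint sets of at least $\rho$ vertices in a $k$-edge-coloured complete graph, then there are $u$-sets $U_i\subseteq Y_i$ such that the colouring is constant inside each $U_i$ and between each two of them.
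\end{lemma}

The next two lemmas are standard in the stability method of Erd\H os and Simonovits~\cite{Sim}. We include their short proofs.

\begin{lemma}\label{lem-exc}
Fix $s$ and $h$. Let $V_1,\dots,V_r$ be almost complete in a graph with no complete $(r+1)$-partite subgraph $K_{s,h,\dots,h}$. Put $\theta(v):=\prod_i d(v,V_i)/|V_i|$, where $d(v,V_i)$ is the number of neighbours of $v$ in $V_i$. Then, for large $n$, every bounded set $S$ satisfies $\sum_{v\in S}\theta(v)\le s$. In particular, for fixed $\ep>0$, only boundedly many vertices have at least $\ep n$ neighbours in every $V_i$.
\end{lemma}
\begin{proof}
By (O), any $s$ vertices have $o(n)$ common neighbours in some $V_i$. Choose $x_i\in V_i$, $i\in[r]$, uniformly and independently. With probability $1-o(1)$, at most $s-1$ vertices of $S$ are adjacent to every $x_i$. The expected number of such vertices is $\sum_{v\in S}\theta(v)$, which gives the inequality. The last assertion follows, as $\lfloor s/\ep^r\rfloor+1$ such vertices would violate it.
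\end{proof}

\begin{lemma}\label{lem-step}
If $\chi(H)=r+1\ge3$, then $\ex(n,H)-\ex(n-1,H)\ge(1-1/r-o(1))n$. Hence every extremal $H$-free graph of order $n$ has minimum degree at least $(1-1/r-o(1))n$.
\end{lemma}
\begin{proof}
By the stability theorem~\cite{Sim}, an extremal graph of order $n-1$ differs from $T(n-1,r)$ in $o(n^2)$ pairs. So it has a set $A$ of $v(H)$ vertices with at least $(1-1/r-o(1))n$ common neighbours. Join a new vertex to these neighbours. A copy of $H$ through the new vertex would miss a vertex of $A$, which could then take its place. Thus the new graph is $H$-free. For the second assertion, delete a vertex of minimum degree.
\end{proof}

We use the K\H ov\'ari--S\'os--Tur\'an bound $\ex(n,K_{\rho,\rho})=O(n^{2-1/\rho})$~\cite{KST}. We also use the Moore bound: a graph on $a$ vertices with no cycle of length at most $2g$ has $O(a^{1+1/g})$ edges.

Finally, we quote two facts on the tensor product of graphs, in which two tuples are adjacent if they are adjacent in every coordinate. Thus $K_r^q$ has vertex set $[r]^q$, and $\ga\sim\ga'$ if $\ga_j\ne\ga'_j$ for all $j$. We write $G\to Q$ if there is a homomorphism from $G$ to $Q$.

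\begin{theorem}[Greenwell and Lov\'asz~\cite{GL}; see also~\cite{ADFS}]\label{thm-GL}
Let $r\ge3$. Up to a permutation of the colours, every proper $r$-colouring of $K_r^q$ has the form $\ga\mapsto\ga_j$ for some $j\in[q]$.
\end{theorem}

\begin{theorem}[Wrochna~\cite{Wr}]\label{thm-Wr}
If $Q$ contains no $4$-cycle and $G\times G'\to Q$, then $G\to Q$ or $G'\to Q$.
\end{theorem}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-two}}\label{sec-upper}

As in~\cite[Section~5]{LPS}, we use the Partite Ramsey Lemma to find blow-ups of feasible colourings. There, criticality turns an irregular edge inside a part into a contradiction. Here we show instead that a constant proportion of these edges can be added to $T(n,r^*)$ all at once.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $r:=r^*$ and $h:=\max_i v(H_i)$. Let $\rho(u)\ge u$ satisfy Lemma~\ref{lem-PRL} for every $\ell\le r+1$, and set $\rho_1:=\rho(h)$ and $\rho_2:=\rho(\rho_1)$. Fix $\ep>0$ small in terms of $k$, $r$ and $\rho_2$.

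Let $\phi$ be an extremal colouring of $K_n$, with NIM-graph $N$. We may assume that $e(N)\ge t(n,r)$: this holds if $\cH$ is nice, and (i) is trivial if it fails. Note that no edge of a monochromatic clique on at least $h$ vertices lies in $N$.

A \emph{frame} is a sequence $(U_1,\dots,U_\ell)$ of disjoint sets of size at least $h$ such that $\phi$ is constant inside each set and between each two sets, and all cross-pairs lie in $N$. The colouring that a frame induces on the points and pairs of $[\ell]$ is feasible. Indeed, a failure of (P1) gives a colour-$i$ copy of $H_i$ inside $N$, and a failure of (P2) puts an edge of $N$ into a monochromatic $K_{h+1}$. Hence $\ell\le r$. By Lemma~\ref{lem-PRL},
\begin{equation}\label{eq-free}
\mbox{$N$ has no complete $(r+1)$-partite subgraph with parts of size $\rho_1$.}
\end{equation}

Let $Z$ be the set of vertices whose degree in $N$ is less than $(1-1/r-\ep)n$. By Theorem~\ref{thm-LPS}, $z:=|Z|=o(n)$, and the parts $V_1,\dots,V_r$ of a max-cut partition of $N-Z$ are almost complete in $N$. Let $S$ be the set of vertices of $N-Z$ with at least $\ep n$ neighbours in their own part. These vertices have at least $\ep n$ neighbours in every part, so $|S|=O(1)$ by~\eqref{eq-free} and Lemma~\ref{lem-exc}. Put $X_i:=V_i\setminus S$. Since $t(n,r)-t(n-z,r)\ge z(1-1/r)(n-z)$, we have
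\begin{equation}\label{eq-count}
e(N)\le t(n,r)-\frac{\ep nz}2+|S|n+\sum_{i}e(N[X_i]).
\end{equation}

Each vertex of $X_i$ lies in at most $3\ep n$ cross-pairs that are not in $N$. So any $2\rho_2$ vertices of $X_i$ have at least $n/(2r)$ common $N$-neighbours in each other $X_j$. By (O), we get the following.
\begin{itemize}
\item[(E)] For every $A\subseteq X_i$ with $|A|\le2\rho_2$ there are $\rho_2$-sets $Y_j\subseteq X_j$, $j\ne i$, such that all cross-pairs of the sets $A$ and $Y_j$, $j\neq i$, lie in $N$.
\end{itemize}
By (E) and~\eqref{eq-free}, each $N[X_i]$ is $K_{\rho_1,\rho_1}$-free. Now (i) follows from~\eqref{eq-count}, with $c=1/\rho_1$.

From now on let $\cH$ be nice, and write $\sigma=\sigma(n)$.

\begin{claim}\label{cl-blue}
All monochromatic $\rho_1$-cliques that lie inside one of $X_1,\dots,X_r$ have the same colour.
\end{claim}
\begin{proof}[Proof of Claim]
Let $Q,Q'\subseteq X_i$ be such cliques. Apply (E) to $Q\cup Q'$ and choose a monochromatic $\rho_1$-clique $Q_j\subseteq Y_j$ for each $j\ne i$. Lemma~\ref{lem-PRL} finds a frame with $r$ sets inside $Q$ and the cliques $Q_j$. By niceness, $Q$ has the same colour as every $Q_j$, and the same is true of $Q'$. So the colour depends neither on the clique nor on $i$.
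\end{proof}

Call this colour \emph{blue}. Every $\rho_2$-subset of $X_i$ contains a blue $\rho_1$-clique. Hence every vertex of $K_n$ sends fewer than $\rho_2$ blue NIM-edges to $X_i$, and so
\begin{equation}\label{eq-blue}
\mbox{$N-Z$ has $O(n)$ blue edges, and $N$ has $O(n+z^2)$ blue edges.}
\end{equation}
For the same reason, the ends of a blue NIM-edge have fewer than $\rho_2$ common blue neighbours in~$X_i$. Let $I$ be the set of all non-blue pairs, in $N$ or not, that lie inside some $X_i$.

\begin{claim}\label{cl-I}
$|I|=O(\sigma)$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $I\ne\emptyset$. By symmetry, we may take a bipartite graph $J$ on $X_1$ with $E(J)\subseteq I$ and $e(J)\ge|I|/(2r)$. Consider frames $(U_1,\dots,U_r)$ with $U_i\subseteq X_i$ and $|U_i|=\rho_1$. Say that such a frame \emph{accepts} a vertex $u\in X_1\setminus U_1$ if, for each $i\ge2$, the pairs between $u$ and $U_i$ lie in $N$ and all have one colour.

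Choose random sets $Y_i\subseteq X_i$ of size $k^2\rho_2$, and fix $uv\in E(J)$. As $\ep$ is small, with probability at least $1/2$ we have $u,v\notin Y_1$ and all cross-pairs of $Y_1\cup\{u,v\},Y_2,\dots,Y_r$ lie in $N$. In this event, pass to $\rho_2$-subsets of the $Y_i$ to which each of $u$ and $v$ sends a single colour. Lemma~\ref{lem-PRL} then gives a frame inside the sets $Y_i$ that accepts $u$ and $v$.

Some choice of the sets $Y_i$ works for at least half of the edges of $J$, and these sets contain at most $2^{rk^2\rho_2}$ frames. Thus there is one frame $(U_1,\dots,U_r)$ whose set $A$ of accepted vertices satisfies $e(J[A])=\Omega(|I|)$. Since $|A|\le n/r+o(n)$, we can pass to a subset, keeping at least half of these edges, and assume that $|A|\le\lfloor n/r\rfloor$.

Take a copy of $T(n,r)$ with parts $W_1\supseteq A,W_2,\dots,W_r$, and add the edges of $J[A]$. Colour this graph according to $\phi$, treating every vertex of $W_j\setminus A$ as a vertex of $U_j$. Each $U_j$ is a blue clique, so blue is not used. Suppose that there is a colour-$i$ copy of $H_i$. Replace its vertices in $W_j\setminus A$ by distinct vertices of $U_j$, for each $j$. This gives a colour-$i$ copy of $H_i$ under $\phi$ in which every edge outside $J$ lies in $N$. There is such an edge because $H_i$ is not bipartite, a contradiction. Therefore $\sigma\ge e(J[A])$.
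\end{proof}

\begin{claim}\label{cl-inside}
$|S|n+\sum_i e(N[X_i])=O(\sigma)$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $v\in S$. Each $X_i$ has a subset of size at least $\ep n/(2k)$ that is joined to $v$ by NIM-edges of one colour. By (O) and Lemma~\ref{lem-PRL}, these subsets contain a frame of $\rho_1$-sets. Blow up its cross-pairs to $T(n-1,r)$, and keep $v$ joined to all vertices with the corresponding colours. As above, the resulting graph has no blue edge and no colour-$i$ copy of $H_i$. Hence $\sigma\ge t(n-1,r)+n-1-t(n,r)\ge n/r-1$. This shows that $|S|n=O(\sigma)$.

The non-blue edges of the graphs $N[X_i]$ are counted by Claim~\ref{cl-I}. If some $N[X_i]$ has a blue edge, then its ends have fewer than $\rho_2$ common blue neighbours in $X_i$, so $|I|\ge|X_i|-\rho_2-2$. In this case $n=O(\sigma)$, and~\eqref{eq-blue} bounds the number of blue edges.
\end{proof}

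By~\eqref{eq-count} and Claim~\ref{cl-inside}, we have $e(N)-t(n,r)=O(\sigma)$ and $z=O(\sigma/n)$. The former gives the first bound in (ii). The graph $N$ has at most $\ex^*(n;\cH)$ non-blue edges, so the latter and~\eqref{eq-blue} give the second bound. If $\sigma=0$, then $Z=S=\emptyset$ and $N$ is $r$-partite. As $e(N)\ge t(n,r)$, it follows that $N\cong T(n,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Only the upper bound needs proof. Keep the notation above, and let blue be colour $2$. There is a frame with $r$ blue sets, and its cross-pairs have colour $1$. So $\chi(H_1)\ge r+1$. By~\eqref{eq-blue}, Lemma~\ref{lem-step} and the fact that $z=o(n)$,
\[e(N)\le\ex(n-z,H_1)+O(n)+z\left(1-\frac1r-\ep\right)n\le\ex(n,H_1)+O(n).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm-counter}}\label{sec-counter}

We first list some local rules for graphs with $r$ parts. We then build a single graph $H$ whose extremal graphs are the largest graphs obeying these rules. One rule forbids a bounded-degree family of cross-pairs. It costs $n^{1-\delta}$ edges in the Tur\'an problem, but in a colouring the forbidden pairs can be recovered as NIM-edges of the second colour.

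Fix an integer $g\ge2$ with $1/(g+1)<\delta$, and put
$$d:=5g,\qquad w:=r^2d,\qquad s:=w(d+2),\qquad \beta:=\frac1{4rd}.$$
Let $D$ be an integer that is sufficiently large in terms of these constants.

\subsection{Admissible graphs}

A \emph{probe} is the rooted tree whose root has $d+1$ children, each of which has $3d$ children, all leaves. Let $F$ be obtained from a probe by adding an \emph{apex} joined to all the leaves. Then $F$ is bipartite, and one of its classes has $d+2$ vertices.

A \emph{partitioned graph} is a graph whose vertex set is split into parts $V_1,\dots,V_r$, possibly empty. A vertex $u\in V_i$ has \emph{label} $p(u):=i$. An edge is \emph{inner} if it lies inside a part. A \emph{hub} is a vertex on more than $D$ inner edges, and $Y_i$ denotes the set of hubs in $V_i$. For $x\in V_i$, let $\eta(x)$ be the number of neighbours of $x$ in $Y_i$. The \emph{rank} of a part is the maximum of $\eta$ on it, or $0$ if the part is empty.

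\begin{definition}
A partitioned graph is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] No part contains a copy of $F$. No inner edge joins two hubs. Any $d$ hubs of a part have at most one common neighbour in that part.
\item[(A2)] Every part has rank at most $d$, and some part has rank at most $2$.
\item[(A3)] If $r-1$ parts have rank $d$ then, after renumbering so that these are $V_2,\dots,V_r$:
\begin{itemize}
\item[(a)] the inner edges meeting $Y_1$ form no cycle of length at most $4g$;
\item[(b)] for $i\ge2$, every vertex of $Y_1$ has at most $d$ neighbours in $Y_i$, and any $d$ vertices of $Y_i$ have at most one common neighbour in $Y_1$;
\item[(c)] no linked pair is an edge.
\end{itemize}
Here $y\in Y_1$ \emph{points to} $x\in V_i$, where $i\ge2$, if $x$ and $y$ have $d$ common neighbours in $Y_i$. Two vertices in different parts are \emph{linked} if some $y\in Y_1$ points to both.
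\end{itemize}
\end{definition}

Admissibility is invariant under permuting the parts. It is also inherited by subgraphs, since passing to a subgraph creates no hub and increases no rank.

\begin{lemma}\label{lem-finite}
There is a finite family $\cB$ of partitioned graphs, each of chromatic number at most $r$, such that a partitioned graph is admissible if and only if it has no label-preserving copy of a member of $\cB$. We may assume that $\cB$ contains $F$ with all labels equal to $1$.
\end{lemma}
\begin{proof}
It suffices to find, in every non-admissible $G$, an $r$-colourable non-admissible subgraph of bounded order. If a part contains $F$, take this copy. If an inner edge joins two hubs, take it together with $D+1$ inner edges at each end. Two vertices cover all these edges, so three colours suffice.

In the remaining cases, the failure is witnessed by boundedly many hubs and edges, including those which show that the relevant ranks are large enough. Each of these edges is an inner edge between a hub and a non-hub, a cross-pair of hubs, or a linked pair. A linked pair is a cross-pair of non-hubs. Take these edges together with $D+1$ inner edges at each hub involved. Colour the hubs of $G$ in $V_i$ with $i$, and the other vertices of $V_i$ with $i+1$ modulo $r$. This is a proper colouring of the chosen subgraph.
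\end{proof}

The next lemma is used to fill in a single part.

\begin{lemma}\label{lem-fill}
Let $Y\subseteq U$, where $|U|=\Theta(n)$ and $|Y|=o(n)$, and let $\ell\in\{2,d\}$. Let $J$ be a bipartite graph between $Y$ and $U\setminus Y$, with degrees $O(n^{1-1/d})$ in $Y$ and at most $\ell$ in $U\setminus Y$. Suppose that any $d$ vertices of $Y$ have at most one common neighbour. Then one can add $(D-\ell)|U\setminus Y|/2-O(1)$ edges inside $U\setminus Y$ so that the resulting graph, viewed as one part, satisfies \emph{(A1)}, has all its hubs in $Y$, and has rank at most $\ell$.
\end{lemma}
\begin{proof}
Let $L$ be the union of $D-\ell$ independent uniformly random maximum matchings of the complete graph on $U\setminus Y$. For fixed $j$, any $j$ given pairs all lie in $L$ with probability $O(n^{-j})$. The expected number of pairs chosen more than once is $O(1)$. The expected number of copies of $K_{2,3}$ in $L$ is $O(1/n)$. The expected number of pairs $x\in U\setminus Y$, $u\in Y$ such that $x$ has at least $3d$ $L$-neighbours among the $J$-neighbours of $u$ is $O(n^2\cdot n^{3d-3}\cdot n^{-3d})=O(1/n)$. So we can fix $L$ with $O(1)$ repeated pairs and with neither of these configurations.

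In $J\cup L$, a vertex $x\notin Y$ has degree at most $D$, and it has fewer than $3d$ common neighbours with any other vertex $u$. (If $u\notin Y$, there are at most $\ell+2$.) No vertex has $d+1$ neighbours in $Y$. So in a copy of $F$, some child of the root would lie outside $Y$. But this child has $3d$ common neighbours with the apex. Hence there is no copy of $F$. The other assertions are immediate.
\end{proof}

\subsection{The graph $H$}

For each $B\in\cB$ we define two partitioned graphs, called \emph{patterns}. The first, $wB$, consists of $w$ disjoint copies of $B$. The second, $B^+$, is obtained from $B$ as follows: for every $u\in V(B)$ and every $i\ne p(u)$, add $w$ new disjoint probes with all labels equal to $i$, and join all their leaves to $u$. Both patterns are $r$-colourable.

Let $P_1,\dots,P_q$ be all the patterns, on disjoint vertex sets, and call their vertices \emph{core vertices}. Fix a proper colouring $f$ of $P_1\cup\dots\cup P_q$ with colours from $[r]$. For $u\in V(P_j)$, define $\tau(u)\in[r]^q$ by
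$$\tau(u)_j:=p(u)\qquad\mbox{and}\qquad\tau(u)_{j'}:=f(u)\quad\mbox{for }j'\ne j.$$
The graph $H$ consists of $P_1,\dots,P_q$ and the following \emph{blocks}. For every $\ga\in[r]^q$ and every set $Z$ of at most $d$ core vertices with $\ga\sim\tau(u)$ for all $u\in Z$, add an independent set $W(\ga,Z)$ of $R:=r(D+1)$ new vertices. Join it completely to $Z$, and to every block $W(\ga',Z')$ with $\ga'\sim\ga$. The set $Z$ is allowed to be empty.

Put $\tau(v):=\ga$ for $v\in W(\ga,Z)$. By construction,
\begin{equation}\label{eq-tau}
\tau(u)_j\ne\tau(v)_j\quad\mbox{for every $j\in[q]$ and every edge $uv\in E(H)\setminus E(P_j)$.}
\end{equation}

\begin{lemma}\label{lem-H}
The graph $H$ has the following properties.
\begin{enumerate}[(i)]
\item Every admissible graph is $H$-free.
\item Every edge of $H$ lies in at least $R$ triangles.
\item $\chi(H)=r+1$, and $H$ is a subgraph of the $(r+1)$-partite graph $K_{s,v(H),\dots,v(H)}$.
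\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $H$ is a subgraph of an admissible graph with parts $V_1,\dots,V_r$. By (A1), no part contains $K_{d,D+1}$. For each block choose $c(\ga,Z)\in[r]$ such that at least $D+1$ vertices of $W(\ga,Z)$ lie in $V_{c(\ga,Z)}$. Blocks that are joined to each other get different values. By Theorem~\ref{thm-GL}, after permuting the parts there is $j$ such that $c(\ga,\emptyset)=\ga_j$ for all $\ga$. The neighbours of $\ga$ take every value other than $\ga_j$ in coordinate $j$. Hence $c(\ga,Z)=\ga_j$ for every block.

Call $u\in V(P_j)$ \emph{misplaced} if $u\notin V_{p(u)}$, where $p(u)$ is its label in $P_j$. Suppose that at least $w=r^2d$ vertices are misplaced. Then some $d$ of them, forming a set $Z$, lie in the same part $V_i$ and have the same value of $f$. Choose $\ga$ with $\ga_j=i$ whose other coordinates differ from this value. The block $W(\ga,Z)$ exists, and with $Z$ it gives a copy of $K_{d,D+1}$ in $V_i$. So fewer than $w$ vertices are misplaced.

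If $P_j=wB$, then some copy of $B$ has no misplaced vertex, contradicting Lemma~\ref{lem-finite}. If $P_j=B^+$, then by that lemma some $u\in V(B)$ lies in a part $V_i$ with $i\ne p(u)$. One of the $w$ probes with label $i$ attached to $u$ has no misplaced vertex. With $u$, it forms a copy of $F$ in $V_i$, contradicting (A1).

(ii) Let $uv\in E(H)$. As $r\ge3$, the vectors $\tau(u)$ and $\tau(v)$ have a common neighbour $\ga$ in $K_r^q$. Let $Z$ be the set of core vertices in $\{u,v\}$. Then all of $W(\ga,Z)$ is joined to $u$ and $v$.

(iii) Let $P_j$ be the pattern $wF$. Its edges are covered by an independent set of size $s$, so~\eqref{eq-tau} gives the required embedding. Complete $r$-partite graphs are admissible, so $\chi(H)>r$ by (i).
\end{proof}

We next prove a converse of (i) for extremal graphs. Here it matters that $s$ does not depend on~$D$.

\begin{lemma}\label{lem-structure}
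For large $n$, every extremal $H$-free graph $G$ of order $n$ has a partition, with parts of size $n/r+o(n)$, that makes it admissible.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-fill}, with $Y=\emptyset$ and $\ell=2$, to each part of $T(n,r)$. The result is admissible, so
\begin{equation}\label{eq-crude}
e(G)\ge t(n,r)+(D-2)n/2-O(1).
\end{equation}
Fix $\ep>0$ with $2d\ep\le\beta/2$ and $\ep w\sum_{B\in\cB}v(B)\le1$. By the stability theorem, the parts $V_1,\dots,V_r$ of a max-cut partition of $G$ are almost complete. Let $S$ be the set of vertices on at least $\ep n$ inner edges. By Lemmas~\ref{lem-exc} and~\ref{lem-H}(iii), $S$ is bounded and $\sum_{v\in S}\theta(v)\le s$. By Lemma~\ref{lem-step},
\begin{equation}\label{eq-typical}
\mbox{every vertex outside $S$ has at most $2\ep n$ non-neighbours outside its own part.}
\end{equation}

Consider a copy in $G$ of a partitioned graph $P$, not necessarily label-preserving. Call it \emph{$\alpha$-good} if, for every $i$, every set of at most $d$ of its vertices whose labels in $P$ differ from $i$ has at least $\alpha n$ common neighbours in $V_i$. By~\eqref{eq-typical}, label-preserving copies in $G-S$ are $\beta$-good.

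\begin{claim}\label{cl-pattern}
No pattern has a $(\beta/2)$-good copy.
\end{claim}
\begin{proof}[Proof of Claim]
Fix such a copy of $P_j$. Every other vertex $v$ of $H$ has at most $d$ neighbours in $P_j$, and by~\eqref{eq-tau} their labels differ from $\tau(v)_j$. Map $v$ to a random common neighbour of their images in $V_{\tau(v)_j}$. By~\eqref{eq-tau} and (O), this embeds $H$ in $G$ with probability $1-o(1)$.
\end{proof}

\begin{claim}\label{cl-probe}
Let $A\subseteq V_i$ with $|A|\ge\beta n$. Then $G[V_i\setminus S]$ contains a probe that has all its leaves in $A$ and avoids any given bounded set of vertices.
\end{claim}
\begin{proof}[Proof of Claim]
For $x_1,\dots,x_r\in[0,1]$ we have $\sum x_j\le r-1+\prod x_j$. So every vertex $v$ has degree at most $(r-1+\theta(v))n/r+o(n)$, and the degrees of the vertices in $S$ sum to at most
$$t(n,r)-t(n-|S|,r)+sn/r+o(n).$$
By~\eqref{eq-crude}, $G-S$ therefore has at least $Dn/2-(s+1)n$ inner edges.

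For each $B\in\cB$, take a maximal family of disjoint label-preserving copies of $B$ in $G-S$. By Claim~\ref{cl-pattern}, it has fewer than $w$ members. Delete the vertices of all these copies. By the choice of $\ep$, this removes at most $n$ inner edges. The remaining graph is admissible, so at most $dn$ of its inner edges meet its hubs. Its other inner edges form a graph $L$ on $V(G)$ with maximum degree at most $D$ and
$$\sum_{v\in V(G)}(D-d_L(v))\le2(s+d+2)n.$$

As $D$ is large, the $L$-degrees in $A$ sum to at least $D\beta n/2$. So at least $D\beta n/5$ edges of $L$ meet $A$ and avoid the given bounded set. By a random choice, some $A'\subseteq A$ contains exactly one end of at least half of these edges. The bipartite graph formed by those edges has a subgraph of minimum degree at least $D\beta/10\ge v(F)$. Embed a probe greedily in this subgraph, with its root in $A'$. Its leaves then lie in $A'$ too.
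\end{proof}

It follows that no $B\in\cB$ has a $\beta$-good copy. Indeed, in such a copy each vertex $u$ has at least $\beta n$ neighbours in $V_i$ for every $i\ne p(u)$. Repeated use of Claim~\ref{cl-probe} extends it to a copy of $B^+$. This copy is $(\beta/2)$-good by~\eqref{eq-typical}, contradicting Claim~\ref{cl-pattern}.

Suppose that a vertex $v$ has at least $2\beta n$ neighbours in every part. By Claim~\ref{cl-probe}, it is the apex of a copy of $F$ whose other vertices lie in $V_1\setminus S$. With all labels equal to $1$, this copy is $\beta$-good by~\eqref{eq-typical}, which we have just excluded. So we can move each vertex of $S$ to a part in which it has fewer than $2\beta n$ neighbours.

In the new partition, every vertex lies on at most $2\beta n+O(1)$ inner edges. By Lemma~\ref{lem-step}, it has at most $2\beta n+o(n)$ non-neighbours outside its part. Since $1/r-2d\beta>\beta$, any label-preserving copy of a member of $\cB$ in the new partition would be $\beta$-good. Hence there is none, and the new partition is admissible.
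\end{proof}

In an admissible graph the hubs of a part are independent, so
\begin{equation}\label{eq-inner}
2e(G[V_i])=\sum_{x\in V_i\setminus Y_i}\big(d(x,V_i)+\eta(x)\big)\le D|V_i|+\sum_{x\in V_i}\eta(x).
\end{equation}
In particular, $\ex(n,H)=t(n,r)+O(n)$.

\subsection{Comparing the two functions}

From now on, $m$ is a large integer and
$$M:=\binom md,\qquad n:=r(m+M).$$
Thus $m=\Theta(n^{1/d})$. A part of size $n/r$ has room for exactly $m$ hubs and one further vertex for each $d$-set of hubs.

\begin{lemma}\label{lem-colouring}
Let $V_1,\dots,V_r$ partition an $n$-set, with $n_i:=|V_i|=n/r+O(\sqrt n)$. Let $G_1$ be a graph on $V_1$ that satisfies \emph{(A1)} and \emph{(A3)(a)}, has rank at most $2$, and has $a=o(n)$ hubs. Put
$$\Phi:=\sum_{i<j}n_in_j+e(G_1)+(r-1)\left(\frac{(D+d)M}2-a(m-d)\right).$$
Then $\ex(n,H)\ge\Phi-O(\sqrt n+a)$ and $\nim_2(n;H)\ge\Phi-O(\sqrt n)$.
\end{lemma}
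\begin{proof}
For each $i\ge2$, choose an $m$-set $Y_i\subseteq V_i$. Join $\min\{M,n_i-m\}=M-O(\sqrt n)$ other vertices of $V_i$ to distinct $d$-subsets of $Y_i$, and apply Lemma~\ref{lem-fill} with $\ell=d$. The part $V_i$ now spans $(D+d)M/2+O(\sqrt n)$ edges. Every vertex of $Y_i$ lies on at least $dM/m-O(\sqrt n)>D$ of them. So $Y_i$ is the set of hubs, and the rank is $d$.

Put $G_1$ on $V_1$, and let $Y_1$ be its set of hubs. For each $i\ge2$, join the vertices of $Y_1$ to distinct $d$-subsets of $Y_i$; this is possible as $a\le M$. Add all cross-pairs that do not run between $Y_1$ and $Y_2\cup\dots\cup Y_r$. The graph now has at least $\Phi-O(\sqrt n)$ edges.

Each $y\in Y_1$ points to at most one vertex of each part, and at most one $y$ points to any given vertex. So there are $O(a)$ linked pairs, and each vertex lies in at most $r-2$ of them. Delete the linked pairs. The resulting graph $G'$ is admissible and hence $H$-free, which proves the first bound.

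Colour $G'$ red and its complement blue. Every red edge is a NIM-edge. Let $xx'$ be a linked pair. Neither end is a hub, so each end lies in at most $r-2$ blue cross-pairs. Any third vertex forms a cross-pair with $x$ or with $x'$. Thus $xx'$ lies in at most $2(r-2)<R$ blue triangles, and it is a NIM-edge by Lemma~\ref{lem-H}(ii). This proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
We first show that
\begin{equation}\label{eq-lower}
\ex(n,H)\ge t(n,r)+\frac{Dn}2+\frac{(2+(r-1)d)\,n}{2r}-o(n).
\end{equation}
Let $\Delta:=\lceil n^{1/(4g)}\rceil$, and let $Y$ be a set of $\lceil4n/\Delta\rceil$ vertices. There is a graph on $Y$ with $n$ edges, maximum degree at most $\Delta$, and no cycle of length at most $2g$. Indeed, we can add edges greedily. While there are fewer than $n$ edges, at least half of the vertices have degree below $\Delta$, whereas a ball of radius $2g$ has only $O(\sqrt n)=o(|Y|)$ vertices.

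Keep $n/r-|Y|$ edges of this graph, subdivide each of them once, and apply Lemma~\ref{lem-fill} with $\ell=2$. We get a graph $G_1$ as in Lemma~\ref{lem-colouring}, with $n/r$ vertices, $(D+2)n/(2r)-o(n)$ edges and at most $|Y|$ hubs. Since $|Y|m=O(n^{1-1/(4g)+1/(5g)})=o(n)$, that lemma with equal parts gives~\eqref{eq-lower}.

Now let $G$ be an extremal $H$-free graph, partitioned as in Lemma~\ref{lem-structure}. Put $n_i:=|V_i|$, and let $V_1$ have rank at most $2$. Let $\mu$ be the number of cross-pairs that are non-edges. By~\eqref{eq-inner},
$$e(G)\le t(n,r)-\frac12\sum_i\left(n_i-\frac nr\right)^2-\mu+\frac{Dn}2+\frac12\sum_x\eta(x).$$
We have $\eta\le2$ on $V_1$, $\eta\le d$ elsewhere, and $n_i=n/r+o(n)$. Comparing with~\eqref{eq-lower}, we see that $n_i=n/r+O(\sqrt n)$ and $\mu=o(n)$. Moreover, with $o(n)$ exceptions, $\eta=2$ on $V_1$ and $\eta=d$ on the other parts. In particular, (A3) applies.

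Put $a:=|Y_1|$. Each $x\in V_1$ with $\eta(x)=2$ determines a pair in $Y_1$. By (A3)(a), these $\Omega(n)$ pairs are distinct and form no cycle of length at most $2g$. The Moore bound gives
\begin{equation}\label{eq-a}
a=\Omega\big(n^{g/(g+1)}\big).
\end{equation}
For $i\ge2$, put $m_i:=|Y_i|$, and let $b_i$ be the number of $x\in V_i$ with $\eta(x)=d$. By (A1), $b_i\le\binom{m_i}d$. As $b_i=(1+o(1))M$, we get $m_i\ge(1-o(1))m$. By (A3)(b), $a(m_2-d)\le\mu=o(n)$, and so
\begin{equation}\label{eq-asmall}
a=o(M/m).
\end{equation}

Define $\Phi$ as in Lemma~\ref{lem-colouring}, using the parts of $G$ and $G_1:=G[V_1]$. We show that $e(G)$ falls short of $\Phi$ by about $a/2$ or more. For $i\ge2$, let $\nu_i$ be the number of vertices of $Y_1$ with fewer than $d$ neighbours in $Y_i$, and let $u_i$ be the number that point to no vertex of $V_i$. Let $\lambda$ be the number of linked pairs. By (A2) and (A3)(b), no two vertices of $Y_1$ point to the same vertex. Hence
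\begin{equation}\label{eq-lambda}
\lambda\ge\max\{0,\,a-u_2-u_3\}.
\end{equation}
Linked pairs are non-edges and contain no hub, so $\mu\ge\lambda+\sum_{i\ge2}(a(m_i-d)+\nu_i)$. Also,~\eqref{eq-inner} gives $2e(G[V_i])\le(D+d-1)n_i+b_i$ for $i\ge2$. Since $n_i=M+O(\sqrt n)$, we obtain
\begin{equation}\label{eq-loss}
\Phi-e(G)\ge\lambda+\sum_{i\ge2}\Lambda_i-O(\sqrt n),\qquad\mbox{where}\quad\Lambda_i:=\frac{M-b_i}2+a(m_i-m)+\nu_i.
\end{equation}

\begin{claim}\label{cl-loss}
For every $i\ge2$, we have $\Lambda_i\ge u_i/2-O(\sqrt n)$.
\end{claim}
\begin{proof}[Proof of Claim]
Note that $u_i\le a$. If $m_i>m$, then $b_i\le n_i\le M+O(\sqrt n)$ gives $\Lambda_i\ge a-O(\sqrt n)$. If $m_i<m$, then $b_i\le\binom{m_i}d\le m_iM/m$, so by~\eqref{eq-asmall},
$$\Lambda_i\ge(m-m_i)\left(\frac M{2m}-a\right)\ge a.$$
Finally, let $m_i=m$. Exactly $M-b_i$ of the $d$-subsets of $Y_i$ have no common neighbour in $V_i$. If $y\in Y_1$ has $d$ neighbours in $Y_i$ and points to no vertex of $V_i$, then these neighbours form such a subset. Different vertices $y$ give different subsets by (A3)(b). Thus $u_i\le\nu_i+M-b_i\le2\Lambda_i$.
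\end{proof}

By~\eqref{eq-lambda},~\eqref{eq-loss} and Claim~\ref{cl-loss}, we have $\Phi-e(G)\ge a/2-O(\sqrt n)$. Lemma~\ref{lem-colouring} and~\eqref{eq-a} now give
$$\nim_2(n;H)-\ex(n,H)\ge\frac a2-O(\sqrt n)=\Omega\big(n^{1-1/(g+1)}\big),$$
where we used that $g\ge2$. This is at least $n^{1-\delta}$ for all large $m$.
\end{proof}

\section{Proof of Theorem~\ref{thm-notnice}}\label{sec-notnice}

\begin{proof}[Proof of Theorem~\ref{thm-notnice}]
Let $Q_1:=C_{73}$. Let $Q_2$ be obtained from $K_5$ by replacing each edge by a path with $28$ internal vertices. Neither graph contains a triangle or a $4$-cycle.

For $i\in\{1,2\}$, take the tensor product of all graphs on $[363]$ that have no homomorphism to $Q_i$. By Theorem~\ref{thm-Wr}, some component $H_i$ of this product has no homomorphism to $Q_i$. In particular, $H_i$ is not bipartite. For every graph $G$ on $[363]$,
\begin{equation}\label{eq-dual}
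H_i\not\to G\quad\mbox{if and only if}\quad G\to Q_i.
\end{equation}
Indeed, $H_i\to G\to Q_i$ is impossible, and if $G\not\to Q_i$ then $G$ is a factor of the product. Let $H_3:=K_{180}$.

Let $Q_2'$ be obtained from $Q_2$ by replacing each of its five branch vertices by two non-adjacent twins. It has $290$ vertices, and $Q_2'\to Q_2$. An independent set meeting $j$ of the five twin pairs has at most $14$ internal vertices on each of the ten paths, and at most $13$ on $\binom j2$ of them. So its size is at most $140+2j-\binom j2\le143$.

Take disjoint copies of $Q_1$ and $Q_2'$, on $363$ points in total. Give their edges colours $1$ and $2$ respectively, and give all other pairs colour $3$. A colour-$3$ clique has at most $36+143=179$ vertices. Give the points of $Q_1$ colour $2$, and those of $Q_2'$ colour $1$. By~\eqref{eq-dual}, this colouring is feasible. Hence $r^*(\cH)\ge363$.

\begin{claim}\label{cl-indep}
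If $v(G)=363$ and $G\to Q_i$ for some $i\in\{1,2\}$, then $G$ has an independent set of size~$180$.
\end{claim}
\begin{proof}[Proof of Claim]
It suffices to make $G$ bipartite by deleting at most four vertices. Fix a homomorphism to $Q_i$. If $i=1$, then some vertex of $Q_1$ has at most four preimages, as $363<5\cdot73$. Delete them.

Let $i=2$. For each edge $e$ of $K_5$, choose an internal vertex of the corresponding path with the fewest preimages, say $c_e$. Since $363<13\cdot28$, we have $\sum_ec_e\le12$. A random split of $V(K_5)$ into sets of sizes $2$ and $3$ leaves each edge uncut with probability $2/5$. So for some split, the sum of $c_e$ over the uncut edges is at most $\lfloor24/5\rfloor=4$. All ten paths have odd length, so removing the chosen vertices of the uncut edges makes $Q_2$ bipartite. Delete their preimages.
\end{proof}

By~\eqref{eq-dual} and Claim~\ref{cl-indep}, $r_{\mathrm{hom}}(H_i,H_3)\le362$ for $i\in\{1,2\}$. Also $r_{\mathrm{hom}}(H_1,H_2)\le362$, because $K_{363}$ is not the union of two triangle-free graphs.

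By the Erd\H os--Stone theorem~\cite{ES}, a graph with $t(n,362)+\Omega(n^2)$ edges contains complete $363$-partite graphs with parts of any fixed size. If its edges get only two of the three colours, then Lemma~\ref{lem-PRL} and the bounds on $r_{\mathrm{hom}}$ yield a colour-$i$ copy of some $H_i$. Thus $\ex^*(n;\cH)\le t(n,362)+o(n^2)$. On the other hand, $\nim(n;\cH)\ge t(n,363)$ by Theorem~\ref{thm-LPS}.
\end{proof}

\section{Concluding remarks}\label{sec-concl}

\begin{itemize}
\item Theorems~\ref{thm-two} and~\ref{thm-counter} determine the best exponent in a bound on $\nim_2(n;H)-\ex(n,H)$ that is valid for all $H$. We do not know whether this difference can be linear for a fixed $H$, or is always $o(n)$.

\item The proof of Theorem~\ref{thm-counter} needs $r\ge3$, for instance in Theorem~\ref{thm-GL}. In view of~\eqref{eq-bip}, the only chromatic number for which it is open whether the difference is always bounded is $3$.

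\item The term $\sigma(n)^2/n^2$ in Theorem~\ref{thm-main}(ii) matters only when $k\ge3$ and $\sigma(n)$ is of larger order than $n^{3/2}$. An analogue of Lemma~\ref{lem-step} for $\ex^*$ would remove it, as in the proof of Theorem~\ref{thm-two}.

\item Two of the graphs in Theorem~\ref{thm-notnice} are far from being cliques. Our results do not decide the conjecture of Liu, Pikhurko and Sharifzadeh~\cite[Conjecture~1.4]{LPS} that every sequence of cliques is nice.
\end{itemize}

\end{document}
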